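\documentclass[a4paper,12pt]{article}

\usepackage[scale={.75,.78}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Fence patrolling by three and four\\mobile agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Mobile agents with maximum speeds $v_1,\dots,v_k$ are to visit each point of a
line segment at least once per unit time. By dividing the segment among
themselves, they can manage the length $(v_1+\dots+v_k)/2$. Kawamura and
Kobayashi proved that this can be beaten for $k\ge6$ but not for $k\le3$.
We give short proofs of both statements. Our counterexample needs only four
agents, each going back and forth on an interval, so it also settles the
remaining cases $k=4$ and $k=5$.
\end{abstract}

\section{Introduction}

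In \emph{fence patrolling}, agents of different speeds guard a line segment,
and no point of it may be left alone for long. Czyzowicz, G\k{a}sieniec,
Kosowski and Kranakis~\cite{CGKK} conjectured that it is always best to give
each agent its own piece of the segment. Kawamura and Kobayashi~\cite{KK}
refuted this with six agents, proved it for three, and asked what happens for
four and five. Later constructions~\cite{CDG,DGT,KS,HKMPP} beat the conjectured
optimum by wider margins, using more agents. As far as we know, neither a
smaller counterexample nor another proof for three agents has appeared.

We simplify both parts of the result of Kawamura and Kobayashi, and answer their
question in doing so. The proofs rely on no earlier result.

\paragraph{The problem.}
The \emph{fence} is an interval $[0,l]$. An \emph{agent} of speed $v>0$ is a
function $a\colon[0,\infty)\to[0,l]$ with $|a(s)-a(t)|\le v|s-t|$ for all
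$s$, $t$. It \emph{visits} the point $a(t)$ at time $t$. Agents are free to
pass each other. A set of agents \emph{patrols} the fence with \emph{idle
time}~$T$ if, for each $t\ge0$, every point is visited during $[t,t+T)$. The
idle time is $1$ unless we say otherwise. Any other value reduces to this one
by a change of the unit of time.

\paragraph{The partition-based strategy.}
An agent of speed $v$ patrols an interval of length $v/2$ by running from end to
end. Placing such intervals side by side gives the \emph{partition-based
strategy}, which achieves the length $(v_1+\dots+v_k)/2$. We call it
\emph{optimal} for the given speeds if no longer fence can be patrolled.

If $k$ agents beat this strategy, then so do $k+1$ agents: append a piece of
length $v/2$ to the fence and assign it to a new agent of speed $v$. It is
therefore enough to give a counterexample for $k=4$ (Theorem~\ref{thm:four})
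and to rule one out for $k=3$ (Theorem~\ref{thm:three}).

\section{Four agents can beat the partition-based strategy}
\label{sec:four}

\begin{figure}
\begin{center}
\begin{tikzpicture}[x=0.4cm,y=0.15cm]
\draw[gray] (0,0) rectangle (22,44);
\draw[gray,dotted] (11,0)--(11,44);
\draw[thick] (0,0)--(22,22)--(0,44);
\draw[thick,dashed] (19.091,0)--(21,2.1)--(1,24.1)--(19.091,44);
\draw[ultra thick] (2.857,0)--(0,20)--(0,24)--(2.857,44);
\draw[ultra thick] (22,0)--(22,2)--(19.143,22)--(22,42)--(22,44);
\node[below right] at (6,6) {$a$};
\node[above right] at (6,18.6) {$b$};
\node[right] at (1.5,11) {$c$};
\node[left] at (20.6,33) {$d$};
\foreach \p in {0,11,22} {\node[below] at (\p,0) {$\p$};}
\foreach \s in {0,20,24,44} {\node[left] at (0,\s) {$\s$};}
\end{tikzpicture}
\caption{One period of the four-agent schedule, with position on the horizontal
axis and time on the vertical axis.}
\label{fig:four}
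\end{center}
\end{figure}

We patrol $[0,22]$ with idle time $20$, using agents $a$, $b$, $c$, $d$ of
speeds $1$, $10/11$, $1/7$, $1/7$ (Fig.~\ref{fig:four}). With these speeds and
this idle time, the partition-based strategy achieves only
\[
 \frac{20}{2}\Bigl(1+\frac{10}{11}+\frac17+\frac17\Bigr)=22-\frac4{77}.
\]
All four motions have period $44$, and they are given by
\begin{align*}
 a(t)&=22-|t-22| &&(0\le t\le44),\\
 b(t)&=1+\tfrac{10}{11}\,|t-24.1| &&(2.1\le t\le46.1),\\
 c(t)&=\tfrac17\max\{0,\ |t-22|-2\} &&(0\le t\le44),\\
 d(t)&=22-c(t+22).
\end{align*}
Thus $a$ sweeps the whole fence, $b$ follows it on $[1,21]$, and $c$ and $d$
stay near the ends. Using slow agents to fill the gaps left by a procession of
fast ones is an idea from~\cite{KK}, developed in~\cite{DGT,KS}. The new point
is that $c$ and $d$ are at the endpoints just when $b$ approaches. This lets $b$
turn early, and so be slower than~$a$.

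Reflecting the fence and shifting time by $22$ preserves $a$ and $b$ and
exchanges $c$ and $d$. Hence we need only check the points $x\in[0,11]$. Such a
point is visited
\begin{itemize}
\item by $a$ at times $x$, $44-x$ and $44+x$;
\item by $b$ at times $25.2-1.1x$ and $23+1.1x$, if $x\ge1$;
\item by $c$ at times $20-7x$ and $24+7x$, if $x\le20/7$.
\end{itemize}
The first three rows below list visits leading from time $x$ to time $44-x$. The
last two continue from there to time $44+x$, which completes a period.
\[
\begin{array}{l|l|l}
\text{range of $x$}&\text{times of visits}&\text{gaps between them}\\ \hline
[0,1]   & x,\ \ 20-7x,\ \ 24+7x,\ \ 44-x     & 20-8x,\ \ 4+14x,\ \ 20-8x\\{}
[1,2.5] & x,\ \ 20-7x,\ \ 25.2-1.1x,\ \ 44-x & 20-8x,\ \ 5.2+5.9x,\ \ 18.8+0.1x\\{}
[2.5,11]& x,\ \ 25.2-1.1x,\ \ 44-x           & 25.2-2.1x,\ \ 18.8+0.1x\\ \hline
[0,10]  & 44-x,\ \ 44+x                      & 2x\\{}
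[10,11] & 44-x,\ \ 23+1.1x,\ \ 44+x          & 2.1x-21,\ \ 21-0.1x
\end{array}
\]
Each gap is an affine function of $x$ that lies in $[0,20]$ at both ends of its
range, and hence throughout it. So the fence is patrolled with idle time $20$.
Rescaling time and adding agents as in the introduction, we obtain:

\begin{theorem}\label{thm:four}
For every $k\ge4$, there are speeds $v_1,\dots,v_k$ with which a fence longer
than $(v_1+\dots+v_k)/2$ can be patrolled.
\end{theorem}

\section{Three agents cannot beat the partition-based strategy}
\label{sec:three}

\begin{theorem}\label{thm:three}
For $k\le3$ and any speeds, the partition-based strategy is optimal.
\end{theorem}

As in~\cite{KK}, we reach a contradiction by studying a moment when the fastest
agent hands an endpoint over to the second fastest. The points tested at that
moment, and the comparison of $A$ with $2B+C$ below, also come from~\cite{KK}.
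The proof there uses the two-agent theorem and seven lemmas. Most of their work
is done here by one inequality, Lemma~\ref{lem:apart}.

Suppose that agents $a$, $b$, $c$ with speeds $v_1\ge v_2\ge v_3$ patrol
$[0,l]$, where $l>(v_1+v_2+v_3)/2$. Rescale time so that the idle time is $2$,
which halves the speeds. We can then write
\[
 l=A+B+C,\qquad A\ge B\ge C>0,
\]
where the speeds of $a$, $b$, $c$ are \emph{strictly} less than $A$, $B$, $C$,
respectively. Say that an agent \emph{covers} $x$ at time $t$ if it visits $x$
during $[t-1,t+1]$. Every point is covered at every time $t\ge1$. We will
repeatedly use the following consequence of the speed limits:
\begin{equation}\label{eq:reach}
 \text{if $a$ covers $x$ at time $t$, then $|a(t)-x|<A$,}
\end{equation}
and likewise for $b$ with $B$ and for $c$ with $C$.

\subsection{The two slower agents}

The argument for our first lemma occurs in the proof of \cite[Lemma~7]{KK}.

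\begin{lemma}\label{lem:left}
For $t\ge2$, the agents $b$ and $c$ do not both stay in $[0,B+C)$ throughout
$[t-1,t+1]$.
\end{lemma}

\begin{proof}
If they do, then $a$ visits $B+C$ at some time $s\in[t-1,t+1]$. At time $s$ all
three agents are at distance at least $A$ from $l$, so none of them covers $l$.
\end{proof}

\begin{lemma}\label{lem:apart}
If $s,t\ge2$ and $|s-t|\le1$, then
\[
 b(s)+c(t)>C.
\]
In particular, if $c$ is at one end of the interval $[0,C]$ at a time $t\ge2$,
then $a$ covers the other end at time $t$. The same is true of the interval
$[l-C,l]$.
\end{lemma}

\begin{proof}
Let $y=c(t)$ and suppose that $b(s)+y\le C$. Since $0\le y/B\le1$, there is a
time $\tau$ between $s$ and $t$ with $|\tau-s|\le y/B$ and $|\tau-t|\le1-y/B$.
Both agents have speed less than $B$, so
\[
 b(\tau)\le b(s)+y\le C,\qquad c(\tau)\le y+(B-y)=B.
\]
Hence both stay in $[0,B+C)$ throughout $[\tau-1,\tau+1]$, contrary to
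Lemma~\ref{lem:left}.

If $c$ is at one end of $[0,C]$, then the inequality shows that $b$ does not
cover the other end, and \eqref{eq:reach} shows that $c$ does not. So $a$ does.
For $[l-C,l]$, reflect the fence.
\end{proof}

\subsection{A handover at an endpoint}

\begin{lemma}\label{lem:handover}
After reflecting the fence if necessary, there are arbitrarily late times
$s<\sigma\le s+2$ with $a(s)=b(\sigma)=0$.
\end{lemma}

\begin{proof}
Suppose first that $b$ eventually avoids both endpoints. While $a$ is at one
endpoint it does not cover the other, so $c$ must keep visiting an endpoint,
say $0$. Take a late time $t$ with $c(t)=0$. By Lemma~\ref{lem:apart},
$a(t')=C$ for some $t'$ with $|t'-t|\le1$. As $c(t')<C$, nobody covers $l$ at
time $t'$, a contradiction. So we may assume that $b$ visits $0$ at arbitrarily
late times.

It also visits $B$ at arbitrarily late times. Otherwise, it eventually stays in
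$[0,B)$. By Lemma~\ref{lem:left}, $c$ then stays in $(B,l]$. Thus $B$ is always
covered by $a$, which confines $a$ to $[0,A+B)$. This leaves $[A+B,l]$ to $c$
alone, but when $c$ is at $l$ it does not cover $A+B$.

Now take a late time $r$ with $b(r)=B$, and let $\sigma$ be the first time after
$r$ with $b(\sigma)=0$. By \eqref{eq:reach}, $b$ does not visit $0$ during
$[r-1,r+1]$, and hence not during $[\sigma-2,\sigma)$. So $a$ or $c$ visits $0$
at some time $s\in[\sigma-2,\sigma)$. If it were $c$, we would have
$b(\sigma)+c(\sigma-1)<C$, contrary to Lemma~\ref{lem:apart}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take a handover from Lemma~\ref{lem:handover} with $s\ge4$, and reset the clock
so that
\[
 a(0)=b(\sigma)=0,\qquad 0<\sigma\le2.
\]
Lemma~\ref{lem:apart} now applies to all times from $-2$ on.

At time $0$, the agent $a$ covers neither $l-2C$ nor $l$, because $l-2C\ge A$.
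The agent $c$ is too slow to cover both, so $b$ covers one of them. Since
$b(0)\le2B$, this gives $l-2C<3B$, that is, $A<2B+C$. Therefore the numbers
\[
 p=\frac BA\le1,\qquad q=\frac{B+C}{A}
\]
satisfy $p+q>1$. From $a(t)\le A|t|$ and \eqref{eq:reach} we see that
\begin{equation}\label{eq:a}
 \text{$a$ does not cover $A+B$ at any time in $[-p,p]$, nor $l$ at any time in
 $[-q,q]$.}
\end{equation}
As for $b$, we have $|\sigma-p|\le2-p$, and so
\[
 b(p)\le B(2-p)=Ap(2-p)\le A,\qquad b(q)\le A+B(q-p)\le A+C.
\]
Thus $b$ does not cover $A+B$ at time $p$, nor $l$ at time $q$. Both tasks fall
to $c$, so there are times $u$ and $w$ with
\[
 c(u)=A+B,\quad|u-p|\le1,\qquad\qquad c(w)=l,\quad|w-q|\le1.
\]
These two positions are the ends of $[l-C,l]$. By Lemma~\ref{lem:apart}, $a$
covers $l$ at time $u$ and $A+B$ at time $w$. So \eqref{eq:a} gives $|u|>q$ and
$|w|>p$. Since $u\ge p-1>-q$ and $w\ge q-1>-p$, we conclude that
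\[
 q<u\le p+1,\qquad p<w\le q+1.
\]
Hence $|u-w|<1$. But $c$ needs more than unit time to travel the distance $C$
between $A+B$ and $l$. This contradiction proves the theorem.
\end{proof}

\section{Final remarks}

\paragraph{Summary.}
By Theorems \ref{thm:four} and~\ref{thm:three}, the partition-based strategy is
optimal for all choices of $k$ speeds if and only if $k\le3$.

\paragraph{Related work.}
Let $\rho_k$ be the supremum, over all choices of $k$ speeds, of the ratio
between a length that can be patrolled and $(v_1+\dots+v_k)/2$. The six-agent
example of~\cite{KK} shows that $\rho_6\ge42/41$. For large $k$, ratios
approaching $25/24$ were obtained by Chen, Dumitrescu and Ghosh~\cite{CDG} and
by Dumitrescu, Ghosh and T\'oth~\cite{DGT}, and ratios approaching $4/3$ by
Kawamura and Soejima~\cite{KS}. Haeupler et al.~\cite{HKMPP} then proved that
$\rho_k=2-\Theta(1/\sqrt k)$.

\paragraph{An open question.}
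Our example gives $\rho_4\ge847/845$. Its parameters were chosen to be easy to
check, not to maximize the ratio. What is the value of $\rho_4$?

\end{document}
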